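\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[total={17cm,23.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\CC}{{\mathbb C^n}}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\db}{\bar\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\title[Fock spaces under a Monge--Amp\`ere condition]
{Weighted Fock Spaces in Several Complex Variables under a Monge--Amp\`ere Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop an $L^p$ theory of weighted Fock spaces on $\CC$ in which the only uniform local hypothesis concerns the determinant of the complex Hessian of the weight. The determinant is assumed to lie between two positive constants or, more generally, to vary slowly. Two qualitative growth conditions are imposed at infinity, and the ratio of the eigenvalues may grow like any power of $|z|$. By solving a twisted K\"ahler--Einstein equation, we construct an equivalent weight whose K\"ahler metric is complete and has almost nonnegative Ricci curvature. Its Bergman kernel decays exponentially, and its Bergman projection is bounded on $L^p$ for $1\le p\le\infty$. For the original weight we obtain kernel decay, duality, complex interpolation, $L^p$ estimates for the $\db$ equation for $1\le p\le\infty$, and criteria for Hankel operators. An example shows that Euclidean doubling of the Monge--Amp\`ere measure cannot replace slow variation.
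\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the framework}
For a plurisubharmonic weight $\varphi$ on $\CC$ and $1\le p\le\infty$, write $L^p_\varphi$ for the space of functions $f$ with $fe^{-\varphi}\in L^p(dV)$, where $dV$ is Lebesgue measure. The Fock space $F^p_\varphi$ consists of the entire functions in $L^p_\varphi$. We denote by $K_\varphi$ the reproducing kernel of $F^2_\varphi$, and by $P_\varphi$ the orthogonal projection of $L^2_\varphi$ onto $F^2_\varphi$. The complex Hessian of a function $u$ is written $\LL u=(\partial_j\db_ku)$.

When $n=1$, Christ \cite{C91} showed that one scalar hypothesis, doubling of the Laplacian of $\varphi$, gives exponential decay of $K_\varphi$ and weighted $L^p$ estimates for $\db$; see also \cite{MMO,MO}. When $n>1$ the corresponding scalar quantity is the Monge--Amp\`ere density $\det\LL\varphi$. It carries no information on the individual eigenvalues, and this is the obstacle that Christ pointed out.

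The general $L^p$ theories in several variables have therefore assumed that the eigenvalues are comparable. The case $\LL\varphi\simeq I$ is treated in \cite{L01,SV}, building on \cite{D98}. Comparable eigenvalues of variable size are treated in \cite{DA15,Ph24}. Most recently, Liu, Wang and Zeng \cite{LWZ} introduced the class $\mathcal W^*(\CC)$ of weights at bounded distance from a $\mathcal C^2$ function $\varphi_0$ such that
\begin{equation}\label{matrix}
\LL\varphi_0\simeq\rho^{-2}I .
\end{equation}
Here $\rho$ is essentially constant on each Euclidean ball of center $z$ and radius $\rho(z)$, and $\rho^{-2n}dV$ is doubling. They proved two-sided kernel estimates and $L^p$ boundedness of $P_\varphi$ in this class. Under an additional convexity assumption they also treated the $\db$ equation and Hankel operators.

We ask whether the matrix condition \eqref{matrix} can be replaced by a condition on its determinant. For the upper kernel estimate and for the $L^p$ theory of the spaces $F^p_\varphi$, the answer is yes.

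\subsection{Slowly varying densities and Bergman kernels}
Put $\jp z=(2+|z|^2)^{1/2}$.

\begin{defn}\label{def}
A plurisubharmonic function $\varphi$ belongs to $\MM(\CC)$ if it is at bounded distance from a function $\varphi_0\in\mathcal C^2(\CC)$ with the following properties.
\begin{itemize}
\item[(M1)] There is $N$ such that $\jp z^{-N}I\lesssim\LL\varphi_0\lesssim\jp z^NI$.
\item[(M2)] There is $G\in\mathcal C^2(\CC)$ such that $\LL G\le\LL\varphi_0$ and $G(z)/\log\jp z\to\infty$ as $|z|\to\infty$.
\item[(M3)] The function $h=\log\det\LL\varphi_0$ \emph{varies slowly}. This means that for each $\varepsilon>0$ there is $h_\varepsilon\in\mathcal C^2(\CC)$ such that $h-h_\varepsilon$ is bounded and
\[
\pm\LL h_\varepsilon\le\varepsilon\LL\varphi_0,\qquad
(\partial_jh_\varepsilon\,\db_kh_\varepsilon)\le\varepsilon\LL\varphi_0 .
\]
\end{itemize}
\end{defn}

The basic case is a $\mathcal C^2$ plurisubharmonic weight with
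\begin{equation}\label{basic}
\Lambda^{-1}\le\det\LL\varphi\le\Lambda,\qquad
\tr\LL\varphi\lesssim\jp z^N,\qquad
\varphi(z)/\log\jp z\to\infty .
\end{equation}
Here one takes $\varphi_0=G=\varphi$ and $h_\varepsilon=0$. Conditions (M1) and (M2) are used only qualitatively. In the case \eqref{basic}, the bounds in Theorems \ref{A} and \ref{C}, and the bound for $P_\Phi$ in Theorem \ref{B}, depend only on $n$ and $\Lambda$.

The class $\MM(\CC)$ contains $\mathcal W^*(\CC)$. It also contains weights of a quite different kind, such as the Taub--NUT potential, which grows only like $\log^2|z|$ along the coordinate axes; see Section \ref{pre}.

A smooth strictly plurisubharmonic function $\Phi$ defines the K\"ahler metric $\sum\Phi_{j\bar k}\xi_j\bar\xi_k$. We write $d$ for its distance and $B(z,r)$ for its balls, and we put $B(z)=B(z,1)$. The \emph{Lebesgue} measure of a set $E$ is $|E|$.

\begin{thm}\label{A}
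Let $\varphi\in\MM(\CC)$. There is a smooth strictly plurisubharmonic function $\Phi$ on $\CC$ with the following properties.

\textup{(A)} The functions $\Phi-\varphi$ and $\log\det\LL\Phi-h$ are bounded. The metric of $\Phi$ is complete, and its Ricci curvature is at least $-1/(128n)$.

\textup{(B)} There are $C,\delta>0$ such that, for all $z,w\in\CC$,
\[
|K_\Phi(z,w)|\le C\frac{e^{\Phi(z)+\Phi(w)}}{|B(z)|^{1/2}|B(w)|^{1/2}}\,e^{-d(z,w)},
\qquad
|K_\varphi(z,w)|\le C\frac{e^{\varphi(z)+\varphi(w)}}{|B(z)|^{1/2}|B(w)|^{1/2}}\,e^{-\delta d(z,w)} .
\]
\end{thm}

Thus $F^p_\Phi=F^p_\varphi$ with equivalent norms. The metric of $\Phi$ takes the place of Christ's metric $\rho^{-2}|dz|^2$. Its balls need not resemble Euclidean balls or ellipsoids, and no bound on its sectional curvature or injectivity radius is assumed. For $\varphi\in\mathcal W^*(\CC)$ it is equivalent to $\rho^{-2}|dz|^2$; see Remark \ref{cases}.

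\begin{thm}\label{B}
Let $\varphi\in\MM(\CC)$.

\textup{(A)} For $1\le p\le\infty$, $P_\Phi$ is a bounded projection of $L^p_\varphi$ onto $F^p_\varphi$. For $1\le p<\infty$, the pairing $\int f\bar ge^{-2\Phi}dV$ identifies the dual of $F^p_\varphi$ with $F^{p'}_\varphi$. The spaces $F^p_\varphi$, $1\le p\le\infty$, form a complex interpolation scale.

\textup{(B)} The projection $P_\varphi$ is bounded on $L^p_\varphi$ for all $p$ in an open interval containing $2$. It is bounded for all $1\le p\le\infty$ in each of the following cases:
\begin{itemize}
\item[(i)] for every $a>0$ there is $C_a$ such that $|B(z,R)|\le C_ae^{aR}|B(z)|$ for all $z$ and all $R\ge1$;
\item[(ii)] $\varphi=\varphi_0$ and $|h|\le\varepsilon_n$, where $\varepsilon_n>0$ depends only on $n$.
\end{itemize}
Case \textup{(i)} includes $\mathcal W^*(\CC)$ and all weights for which $\varphi_0$ is smooth and $\det\LL\varphi_0$ is constant.
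\end{thm}

Condition (M3) cannot be replaced by Euclidean doubling of $e^hdV$. In Proposition \ref{ex} we give a polynomial weight that satisfies (M1) and (M2) and has a doubling Monge--Amp\`ere measure, but for which no equivalent weight has a Bergman projection bounded on any $L^p$ with $p\ne2$.

The main step is the construction of $\Phi$. We solve
\[
\det\LL\Phi=e^{t\Phi-\chi},
\]
where $t>0$ is small and $\chi$ is a plurisubharmonic function at bounded distance from $t\varphi_0-h$. The maximum principle compares $\Phi$ with $\varphi_0$ through determinants alone. Differentiating the equation bounds the Ricci form below by $-t$. The spectral gap of $\db$ in this metric does not depend on $t$, whereas the rate of volume growth is $O(\sqrt t)$. For small $t$, the decay of the kernel therefore beats the growth of the volume.

Twisted K\"ahler--Einstein equations are a familiar tool for approximating potentials and producing Ricci lower bounds; see \cite{Be19,FGS}. Our exhaustion by balls follows \cite{CY,MY}. Exponential decay of Bergman kernels under a Ricci lower bound and a spectral gap is due to Berger, Dall'Ara and Son \cite{BDS}; see \cite{MM15,As17} for bounded geometry. We give a short proof in the form needed here, by the method of Combes and Thomas \cite{CT}. The use of slow volume growth to pass from $L^2$ to $L^p$ goes back to Sturm \cite{St93}, and the passage from $\Phi$ to $\varphi$ through a Toeplitz operator is taken from \cite{LWZ}. In the cited work on Bergman kernels, a suitable metric is part of the hypotheses. The new point here is that a determinant condition produces one.

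\subsection{The \texorpdfstring{$\db$}{d-bar} equation and Hankel operators}
Let $|\theta|_\Phi$ be the pointwise norm of a form in the metric of $\Phi$, normalized so that $|d\bar z_j|_\Phi=1$ at points where $\LL\Phi=I$.

\begin{thm}\label{C}
Let $\varphi\in\MM(\CC)$ and $1\le p\le\infty$. For every $\db$-closed $(0,1)$-form $\theta$ with $|\theta|_\Phi\in L^p_\varphi$, there is a unique $u\in L^p_\varphi$ such that $\db u=\theta$ and $P_\Phi u=0$. It satisfies
\[
\|u\|_{L^p_\varphi}\le C\,\big\||\theta|_\Phi\big\|_{L^p_\varphi}.
\]
\end{thm}

If $\LL\varphi_0\gtrsim I$, then $|\theta|_\Phi\lesssim|\theta|$, and the Euclidean norm may be used on the right. If $\varphi\in\mathcal W^*(\CC)$, then $|\theta|_\Phi\simeq\rho|\theta|$.

Now let $1\le p,q<\infty$ and $f\in L^q_{\rm loc}$. For $g\in F^p_\varphi$, let $H_fg$ be the function $u\in L^q_\varphi$ such that $fg-u$ is entire and $P_\Phi u=0$, if there is one. It is unique by Theorem \ref{B}, and it equals $(I-P_\Phi)(fg)$ when $fg\in L^q_\varphi$. Its norm is comparable to the distance in $L^q_\varphi$ from $fg$ to the entire functions, so the choice of a bounded projection is immaterial.

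Fix $r>0$ and a maximal $r/4$-separated set $\{x_j\}$ for $d$. Put $B_j=B(x_j,r)$ and
\[
a_j(f)=|B_j|^{-1/p}\inf\big\{\|f-F\|_{L^q(B_j)}:F\text{ holomorphic on }B_j\big\},
\qquad \frac1s=\max\Big\{0,\frac1q-\frac1p\Big\}.
\]
The condition $\{a_j(f)\}\in\ell^s$ is the lattice form of the IDA conditions in \cite{Lu92,HV23,LWZ}.

\begin{thm}\label{D}
Let $\varphi\in\MM(\CC)$. Then $\|H_f\|_{F^p_\varphi\to L^q_\varphi}\lesssim\|\{a_j(f)\}\|_{\ell^s}$. The reverse inequality holds if
\begin{equation}\label{lower}
|K_\Phi(z,w)|e^{-\Phi(z)-\Phi(w)}\gtrsim|B(z)|^{-1}\qquad\text{whenever }d(z,w)<r .
\end{equation}
\end{thm}

For $\varphi\in\mathcal W^*(\CC)$ and small $r$, \eqref{lower} follows from \cite[Theorem 1.2]{LWZ} applied to $\Phi$. So the boundedness criteria of that paper hold without its convexity assumption.

Two points are not settled here. We do not prove the lower bound \eqref{lower} for general weights in $\MM(\CC)$. We also do not know whether condition (i) of Theorem \ref{B} always holds. In particular, for \eqref{basic} with large $\Lambda$, we obtain boundedness in the full range of $p$ for $P_\Phi$ but not for $P_\varphi$.

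Section \ref{pre} collects facts from comparison geometry and verifies the examples. Section \ref{ker} constructs $\Phi$ and proves Theorem \ref{A}. Section \ref{proj} contains the proof of Theorem \ref{B} and the counterexample, and Section \ref{dbar} proves Theorems \ref{C} and \ref{D}. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the points and functions involved, and $A\simeq B$ if also $B\lesssim A$.

\section{Preliminaries}\label{pre}

Let $\Phi$ be smooth and strictly plurisubharmonic on a domain in $\CC$. The Riemannian measure of its metric is $d\nu=\det\LL\Phi\,dV$, and $\avg$ will denote averages with respect to $\nu$. We put
\[
\Delta u=\tr\big((\LL\Phi)^{-1}\LL u\big),
\]
which is one quarter of the Laplace--Beltrami operator. For real $u$ we have $|\partial u|_\Phi=\frac12|\nabla u|$. The inequality
\begin{equation}\label{ric}
-\LL(\log\det\LL\Phi)\ge-t\,\LL\Phi
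\end{equation}
says that the Riemannian Ricci curvature is at least $-2t$.

\begin{lem}\label{comp}
Suppose that the metric of $\Phi$ is complete and that \eqref{ric} holds with $0\le t\le1$. Then the following statements hold, with constants depending only on $n$ and the indicated parameters.

\textup{(A)} For $0<r\le R$, we have $\nu(B(x,R))\le(R/r)^{2n}e^{2\sqrt{nt}\,R}\,\nu(B(x,r))$.

\textup{(B)} If $\bar u=\avg_{B(x,r)}u$, then $\avg_{B(x,r)}|u-\bar u|^2\le C_r\avg_{B(x,r)}|\nabla u|^2$.

\textup{(C)} If $u\ge0$ is locally Lipschitz and $\Delta u\ge-Au$ weakly on $B(x,2r)$, then $\sup_{B(x,r)}u\le C_{r,A}\avg_{B(x,2r)}u$.

\textup{(D)} For $0<s\le1$, the kernel of $e^{s\Delta}$ is at most $C\nu(B(x,\sqrt s))^{-1}e^{-d(x,y)^2/(Cs)}$.

\textup{(E)} If $u\ge0$ is of class $\mathcal C^2$ and $\Delta u\le n$ everywhere, then $\avg_{B(x,r)}u\le C_r(u(x)+1)$.
\end{lem}

\begin{proof}
Part (A) is the Bishop--Gromov inequality. Parts (B)--(D) are the standard Poincar\'e, mean value and Li--Yau estimates; see \cite{LY} and \cite[Chapter 5]{SC}. For (E), the maximum principle on an exhaustion gives $e^{\Delta}u(x)\le u(x)+n$. On $B(x,r)$ the kernel of $e^\Delta$ is at least $c_r/\nu(B(x,r))$, by the lower heat kernel bound.
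\end{proof}

We next verify the examples. Let $\lambda_{\min}$ be the least eigenvalue of $\LL\varphi_0$.

\begin{prop}\label{examples}
\textup{(A)} Suppose that \textup{(M1)} holds, that $|z|^2\lambda_{\min}\to\infty$, and that $\det\LL\varphi_0\simeq\jp z^a$ for some $a\in\mathbb R$. Then $\varphi_0\in\MM(\CC)$.

\textup{(B)} We have $\mathcal W^*(\CC)\subset\MM(\CC)$.
\end{prop}

\begin{proof}
(A) The infimum of $(A+|z|^2)\lambda_{\min}$ over $\CC$ tends to infinity with $A$. Hence (M3) holds with $h_\varepsilon=\frac a2\log(A+|z|^2)$ and $A$ large. Choose $A_k\ge2^k$ such that $(A_k+|z|^2)^{-1}\le2^{-k}\lambda_{\min}$. Then $G=\sum_{k\ge1}\log(1+|z|^2/A_k)$ satisfies (M2).

(B) By \cite[proof of Lemma 2.4]{LWZ}, we have $\jp z^{-N}\lesssim\rho\lesssim\jp z^{1-\alpha}$ for some $N,\alpha>0$. This gives (M1), and (M2) follows as in (A).

Let $\rho_R(z)$ be the radius of the Euclidean ball about $z$ that has mass $R\ge1$ for $e^hdV$. The function $\rho_R$ is $1$-Lipschitz. Doubling and reverse doubling give $R^b\lesssim\rho_R/\rho\lesssim R^{b'}$ for some $b,b'>0$. A Whitney partition of unity yields a smooth function $\sigma_R$ with
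\[
|\sigma_R-\log\rho_R|\le C,\qquad |D^j\sigma_R|\le C\rho_R^{-j}\quad(j=1,2),
\]
where $C$ depends only on $n$. Since $h+2n\log\rho$ is bounded, (M3) holds with $h_\varepsilon=-2n\sigma_R$ and $R$ large.
\end{proof}

\begin{re}
For $m>0$, LeBrun's potential \cite{LB} for the Taub--NUT metric on $\mathbb C^2$ is $\varphi=U+W+m(U^2+W^2)$, where
\[
|z_1|^2=Ue^{2m(U-W)},\qquad |z_2|^2=We^{2m(W-U)} .
\]
One computes that $\det\LL\varphi=1$ and
\[
\varphi_{1\bar1}=e^{2m(W-U)}\frac{(1+2mW)^2+4m^2UW}{1+2m(U+W)}\lesssim1+|z_2|^2,
\]
and symmetrically for $\varphi_{2\bar2}$. Also $\varphi\gtrsim\log^2|z|$ at infinity, so \eqref{basic} holds. On the axes $\varphi\simeq\log^2|z|$ at infinity. In contrast, the circular means of a weight in $\mathcal W^*(\mathbb C^2)$ grow at least like a power of the radius on every line. Hence $\varphi\notin\mathcal W^*(\mathbb C^2)$.
\end{re}

\section{Regularization and Estimates for the Bergman Kernel}\label{ker}

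Fix $\varphi\in\MM(\CC)$ and put $t=1/(256n)$. Adding a constant to $G$, we may assume that $G\ge\log\jp z$. By (M3), the $\mathcal C^2$ function $t\varphi_0-h_{t/2}$ is strictly plurisubharmonic. Approximating it in the fine $\mathcal C^2$ topology, we obtain a smooth plurisubharmonic function $\chi$ such that
\begin{equation}\label{ell}
\ell:=\sup|h+\chi-t\varphi_0|<\infty .
\end{equation}
We can make $\ell$ exceed $\sup|h-h_{t/2}|$ by as little as we please.

\begin{prop}\label{reg}
There is a smooth strictly plurisubharmonic solution $\Phi$ of
\begin{equation}\label{KE}
\det\LL\Phi=e^{t\Phi-\chi}
\end{equation}
on $\CC$ such that $|\Phi-\varphi_0|\le\ell/t$ and the metric of $\Phi$ is complete. Moreover, if $\sigma\in\mathcal C^2(\CC)$ and $A\ge0$ satisfy
\begin{equation}\label{sigma}
\LL\sigma\le A\LL\varphi_0,\qquad\LL\varphi_0\gtrsim e^{-\sigma}I,
\end{equation}
then $\LL\Phi\gtrsim e^{-\sigma}I$.
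\end{prop}

\begin{proof}
Let $D_R$ be the Euclidean ball of radius $R>2$ about the origin. By the theorem of Cheng and Yau \cite[Section 4]{CY}, equation \eqref{KE} has a smooth strictly plurisubharmonic solution $\Phi_R$ on $D_R$ such that $t\Phi_R+(n+1)\log(R^2-|z|^2)$ is bounded and the metric of $\Phi_R$ is equivalent to the Bergman metric of $D_R$. This metric is complete. It satisfies \eqref{ric}, because $\chi$ is plurisubharmonic. The constants below do not depend on $R$.

\smallskip\noindent
\textbf{Step 1: the lower bound.}
Let $\psi$ be plurisubharmonic and of class $\mathcal C^2$ near $\overline{D_R}$, with $\det\LL\psi\ge e^{t\psi-\chi}$. The function $\psi-\Phi_R$ attains its maximum in $D_R$. At that point $\LL\psi\le\LL\Phi_R$, and taking determinants gives $\psi\le\Phi_R$ there. Hence $\psi\le\Phi_R$ everywhere. By \eqref{ell} this applies to $\psi=\varphi_0-\ell/t$, and it also applies to $\psi=\Phi_{R'}$ for $R'>R$. So $\Phi_R$ decreases as $R$ increases, and
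\begin{equation}\label{low}
\Phi_R\ge\varphi_0-\ell/t .
\end{equation}

\noindent
\textbf{Step 2: a crude upper bound.}
Let $|z_0|<R-1$, and put $\beta(z)=-\frac{2n}t\log(1-|z-z_0|^2)$ for $|z-z_0|<1$. Let $x$ be a maximum point of $\Phi_R-\varphi_0-\beta$ in this ball. By (M1), at $x$ we have
\[
\LL\Phi_R\le\LL\varphi_0+\LL\beta\lesssim\jp{z_0}^N(1-|x-z_0|^2)^{-2}I .
\]
Therefore $e^{t\Phi_R-\chi}\lesssim\jp{z_0}^{nN}e^{t\beta}$ at $x$. By \eqref{ell} and (M1), we also have $e^{-\chi}\gtrsim\jp{z_0}^{-nN}e^{-t\varphi_0}$ at $x$. Thus the maximum is at most $C\log\jp{z_0}$. Since $\beta(z_0)=0$,
\begin{equation}\label{crude}
\Phi_R(z)-\varphi_0(z)\le C\log\jp z,\qquad|z|<R-1 .
\end{equation}

\noindent
\textbf{Step 3: convergence.}
Let $\sigma$ satisfy \eqref{sigma}, let $\Delta$ refer to $\Phi_R$, and put $u=\tr(\LL\Phi_R)^{-1}$. We apply the Chern--Lu inequality \cite{Y78} to the identity map into flat $\CC$. By \eqref{ric}, it gives $\Delta\log u\ge-t$. Hence the function
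\[
Q=\log u-\sigma-(A+1)(\Phi_R-\varphi_0)
\]
satisfies
\[
\Delta Q\ge\Delta\varphi_0-t-(A+1)n\ge c\,e^{-\sigma}u-C .
\]
Since $u$ is bounded on $D_R$, $Q$ tends to $-\infty$ at the boundary. At its maximum we have $e^{-\sigma}u\le C$, so $Q\le C$ by \eqref{low}. Thus
\begin{equation}\label{schwarz}
\LL\Phi_R\ge u^{-1}I\gtrsim e^{-\sigma-(A+1)(\Phi_R-\varphi_0)}I .
\end{equation}
By (M1) and (M2), the choice $\sigma=G$, $A=1$ is admissible. On any compact set and for large $R$, it follows from \eqref{KE}, \eqref{low}, \eqref{crude} and \eqref{schwarz} that $\Phi_R$ is uniformly bounded and $C^{-1}I\le\LL\Phi_R\le CI$. The interior $\mathcal C^{2,\alpha}$ estimate \cite{W12} and Schauder theory now show that $\Phi_R$ converges in $\mathcal C^\infty_{\rm loc}$ to a strictly plurisubharmonic solution $\Phi$ of \eqref{KE}.

\smallskip\noindent
\textbf{Step 4: the sharp upper bound.}
Let $\varepsilon>0$. By \eqref{crude} and (M2), the function $\Phi-\varphi_0-\varepsilon G$ attains its maximum on $\CC$. At that point $\LL\Phi\le(1+\varepsilon)\LL\varphi_0$, so \eqref{KE} and \eqref{ell} give $t(\Phi-\varphi_0)\le\ell+n\varepsilon$ there. Since $G\ge0$, we obtain
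\[
\Phi-\varphi_0\le\varepsilon G+(\ell+n\varepsilon)/t\qquad\text{on }\CC .
\]
Letting $\varepsilon\to0$ and using \eqref{low}, we get $|\Phi-\varphi_0|\le\ell/t$. The last assertion of the proposition now follows from \eqref{schwarz}.

\smallskip\noindent
\textbf{Step 5: completeness.}
We work in the complete metric of $\Phi_R$. The function $f=\Phi_R-\varphi_0+\ell/t+G$ satisfies
\[
f\ge\log\jp z,\qquad\Delta f\le n,\qquad f(0)\le C .
\]
The function $\log\jp z$ is positive and plurisubharmonic, so $\Delta\log\jp z\ge0$. By Lemma \ref{comp}(C) and (E), for each $r>0$,
\[
\sup_{B(0,r)}\log\jp z\le C_r\avg_{B(0,2r)}f\le C_r' .
\]
Thus the ball $B(0,r)$ for $\Phi_R$ lies in a compact set that does not depend on $R$. A curve of length less than $r$ for $\Phi$ has length less than $r$ for $\Phi_R$ when $R$ is large. Hence the balls of $\Phi$ are relatively compact, and its metric is complete.
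\end{proof}

From now on $\Phi$ is this solution. It satisfies \eqref{ric}, and $|\log\det\LL\Phi-h|\le2\ell$. This proves Theorem \ref{A}(A).

\begin{re}\label{cases}
(a) If $\varphi_0$ is smooth and $h$ is constant, we take $\chi=t\varphi_0-h$. Then $\ell=0$, and $\Phi=\varphi_0$ is complete and Ricci flat. Lemma \ref{comp}(A) with $t=0$ gives condition (i) of Theorem \ref{B}.

(b) If $\LL\varphi_0\gtrsim I$, then $\sigma=0$ is admissible in \eqref{sigma}, so $\LL\Phi\gtrsim I$.

(c) If $\varphi\in\mathcal W^*(\CC)$, then $\sigma=-h_1/n$ is admissible, so $\LL\Phi\gtrsim\rho^{-2}I$. Since $\det\LL\Phi\simeq\rho^{-2n}$, it follows that $\LL\Phi\simeq\rho^{-2}I$. The balls of this metric have polynomial volume growth by \cite[Lemma 2.3]{LWZ}, so (i) holds again.
\end{re}

Condition (M3) refers to $\LL\varphi_0$, which need not be comparable to $\LL\Phi$. The next lemma transfers it to the new metric.

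\begin{lem}\label{slow}
For each $\varepsilon>0$ there is $C_\varepsilon$ such that $|h(x)-h(y)|\le\varepsilon d(x,y)+C_\varepsilon$ for all $x,y\in\CC$.
\end{lem}

\begin{proof}
Put $v=\Phi-\varphi_0$, $M=\sup|v|$ and $T=\Delta\varphi_0=n-\Delta v\ge0$. Let $\eta$ be a $1$-Lipschitz cutoff function that equals $1$ on $B(x,4)$ and vanishes outside $B(x,5)$. Multiplying the inequality $\Delta v\le n$ by $\eta^2(M-v)$ and integrating by parts gives $\int\eta^2|\nabla v|^2d\nu\lesssim\nu(B(x,5))$. A second integration by parts gives $\int\eta^2T\,d\nu\lesssim\nu(B(x,5))$. Hence $\avg_{B(x,4)}T\lesssim1$.

Let $0<\varepsilon\le1$ and $k=h_\varepsilon$. Taking traces in (M3), we get $|\nabla k|^2\le4\varepsilon T$ and $|\Delta k|\le\varepsilon T$. Let $\bar k=\avg_{B(x,4)}k$. Lemma \ref{comp}(B) gives $\avg_{B(x,4)}|k-\bar k|\lesssim\sqrt\varepsilon$. Moreover,
\[
\Delta(\pm k-\varepsilon v)\ge-\varepsilon T-\varepsilon(n-T)=-\varepsilon n .
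\]
Hence the functions $u_\pm=\max\{\pm(k-\bar k)-\varepsilon v,0\}+\varepsilon$ satisfy $\Delta u_\pm\ge-nu_\pm$ weakly. By Lemma \ref{comp}(C), we obtain $|k-\bar k|\le C\sqrt\varepsilon$ on $B(x,2)$, with $C$ independent of $x$ and $\varepsilon$. Summing along a geodesic gives $|k(x)-k(y)|\le2C\sqrt\varepsilon\,(d(x,y)+1)$. Since $h-k$ is bounded and $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

We have $dV\simeq e^{-h}d\nu$ and $2\sqrt{nt}=1/8$. By Lemmas \ref{comp}(A) and \ref{slow}, Lebesgue measure is doubling on balls of bounded radius, and
\begin{equation}\label{vol}
|B(x,R)|\lesssim e^{aR}|B(x)|\quad(R\ge1),\qquad
|B(y)|\lesssim e^{ad(x,y)}|B(x)|,
\end{equation}
with $a=1/4$. The second inequality is a consequence of the first. Define
\[
k_\delta(x,y)=|B(x)|^{-1/2}|B(y)|^{-1/2}e^{-\delta d(x,y)} .
\]

\begin{lem}\label{schur}
\textup{(A)} If \eqref{vol} holds and $\delta>3a/2$, then the integral operator with kernel $k_\delta$ is bounded on $L^p(dV)$ for $1\le p\le\infty$.

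\textup{(B)} If $f$ is entire, $1\le p<\infty$ and $r>0$, then
\[
|f(x)|^pe^{-p\Phi(x)}\le\frac{C_{p,r}}{|B(x)|}\int_{B(x,r)}|f|^pe^{-p\Phi}\,dV .
\]
\end{lem}

\begin{proof}
(A) By \eqref{vol}, $k_\delta(x,y)\lesssim|B(x)|^{-1}e^{-(\delta-a/2)d(x,y)}$. The integral of this in $y$ is bounded uniformly in $x$, because $\delta-a/2>a$. The kernel is symmetric, so Schur's test applies.

(B) Since $\Delta(\log|f|-\Phi)\ge-n$, the function $u=|f|^pe^{-p\Phi}$ satisfies $\Delta u\ge-pnu$ weakly. Apply Lemma \ref{comp}(C), and pass from $d\nu$ to $dV$ by Lemma \ref{slow}.
\end{proof}

Let $\mathcal H$ be the Hilbert space of $(0,q)$-forms of all degrees, with norm given by $\int|\alpha|_\Phi^2e^{-2\Phi}dV$. Since the metric is complete, $D=\db+\db^*$ is self-adjoint on $\mathcal H$. Multiplication by $dz_1\wedge\dots\wedge dz_n$ identifies $\mathcal H$ with the $L^2$ space of $(n,q)$-forms valued in a line bundle whose curvature is twice the K\"ahler form. The Bochner--Kodaira--Nakano inequality \cite[Chapters VII and VIII]{Dem} therefore gives $\Box:=D^2\ge2q$ in degree $q$.

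It follows that $\ker D=F^2_\Phi$ and that the rest of the spectrum of $D$ lies in $\{|\lambda|\ge\sqrt2\}$. Let $P$ be the orthogonal projection onto $\ker D$, which is $P_\Phi$ on functions. Put $S=D^{-1}(I-P)$.

\begin{lem}\label{agmon}
For every real function $\psi$ that is $1$-Lipschitz for $d$, the operators $e^\psi Pe^{-\psi}$ and $e^\psi Se^{-\psi}$ are bounded on $\mathcal H$ by an absolute constant.
\end{lem}

\begin{proof}
By truncation and Fatou's lemma, we may assume that $\psi$ is bounded. Then $e^\psi De^{-\psi}=D-[D,\psi]$, and the operator $[D,\psi]$ of order zero has norm $\|\,|\db\psi|_\Phi\|_\infty\le1/2$. On the circle $|\lambda|=2^{-1/2}$ we have $\|(D-\lambda)^{-1}\|\le\sqrt2$. A Neumann series therefore bounds $e^\psi(D-\lambda)^{-1}e^{-\psi}$ on this circle. It remains to use the formulas
\[
P=-\frac1{2\pi i}\oint(D-\lambda)^{-1}\,d\lambda,\qquad
S=\frac1{2\pi i}\oint(D-\lambda)^{-1}\,\frac{d\lambda}\lambda .\qedhere
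\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}\textup{(B)}]
Let $b$ be the constant multiple of $e^{-2(\varphi-\Phi)}$ with $\sup b=1$, and let $M_b$ denote multiplication by $b$. For $F\in L^2_\Phi$, the function $g=P_\varphi F$ is the element of $F^2_\Phi$ determined by $P(bg)=P(bF)$. Hence
\begin{equation}\label{neumann}
P_\varphi=\sum_{j\ge0}X^jPM_b,\qquad X=PM_{1-b}P,\qquad\|X\|\le1-\inf b<1 .
\end{equation}
Let $\psi$ be bounded and $1$-Lipschitz. Lemma \ref{agmon} gives $\|e^\psi Xe^{-\psi}\|\le C$. By the three lines theorem,
\[
\|e^{\delta\psi}Xe^{-\delta\psi}\|\le\|X\|^{1-\delta}C^\delta,
\]
and the right side is less than $1$ for a small $\delta>0$ that does not depend on $\psi$. Thus $\|e^{\delta\psi}P_\varphi e^{-\delta\psi}\|\lesssim1$.

Now let $\phi$ be either $\varphi$ or $\Phi$, taking $\delta=1$ in the second case. With a truncation of $d(z,\cdot)$ as $\psi$, we obtain
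\[
\|1_{B(w)}P_\phi1_{B(z)}\|\lesssim e^{-\delta d(z,w)} .
\]
If $g$ is a unit vector of $L^2_\phi$ supported in $B(z)$, then Lemma \ref{schur}(B) gives
\[
|\langle g,K_\phi(\cdot,w)\rangle|=|P_\phi g(w)|\lesssim e^{\phi(w)}|B(w)|^{-1/2}e^{-\delta d(z,w)} .
\]
So the same bound holds for the norm of $1_{B(z)}K_\phi(\cdot,w)$ in $L^2_\phi$. Applying Lemma \ref{schur}(B) at $z$ completes the proof.
\end{proof}

\section{Bergman Projection, Duality and Complex Interpolation}\label{proj}

Let $\mathcal E$ be the space of forms $\alpha$ with $e^{-d(0,\cdot)}\alpha\in\mathcal H$. By Lemma \ref{agmon}, $P$ and $S$ extend to bounded operators on $\mathcal E$. By \eqref{vol}, for any $1\le p\le\infty$,
\begin{equation}\label{inE}
|\alpha(x)|_\Phi e^{-\Phi(x)}\lesssim|B(x)|^{-1/p}\ \text{ for all }x
\quad\Longrightarrow\quad\alpha\in\mathcal E .
\end{equation}
Put $\eta_k=\min\{1,(k+1-d(0,\cdot))_+\}$. These functions have compact support. For $\alpha\in\mathcal E$, we have $\eta_k\alpha\to\alpha$ and $\db\eta_k\wedge\alpha\to0$ in $\mathcal E$.

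\begin{proof}[Proof of Theorem \ref{B}]
(A) By Theorem \ref{A}(B) and Lemma \ref{schur}(A) with $\delta=1$ and $a=1/4$, the integral operator $P_\Phi$ is bounded from $L^p_\varphi$ into $F^p_\varphi$ for $1\le p\le\infty$.

Let $f\in F^p_\varphi$. Then $f\in\mathcal E$ by Lemma \ref{schur}(B) and \eqref{inE}. Since $I=P+SD$ on the domain of $D$,
\[
\eta_kf=P_\Phi(\eta_kf)+S(f\db\eta_k).
\]
The last term tends to $0$ in $\mathcal E$, and $P_\Phi(\eta_kf)\to P_\Phi f$ pointwise by dominated convergence. Hence $P_\Phi f=f$.

Thus the spaces $F^p_\varphi$ are the ranges of a single projection that is bounded on the whole scale $L^p_\varphi$. The interpolation statement follows by retraction. By Fubini's theorem, $P_\Phi$ is symmetric for the pairing $\int f\bar ge^{-2\Phi}dV$. If $p<\infty$, a functional on $F^p_\varphi$ is represented by some $g\in L^{p'}_\varphi$, and hence also by $P_\Phi g\in F^{p'}_\varphi$. If $g\in F^{p'}_\varphi$ annihilates $F^p_\varphi$, then $g=P_\Phi g=0$. This proves duality.

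(B) The operator $X$ in \eqref{neumann} is bounded on $L^1_\Phi$ and $L^\infty_\Phi$, and it has norm less than $1$ on $L^2_\Phi$. By the Riesz--Thorin theorem, its norm on $L^p_\Phi$ is less than $1$ for $p$ near $2$. For these $p$ the series \eqref{neumann} converges on $L^p_\Phi$.

In case (i), \eqref{vol} holds for every $a>0$. So Lemma \ref{schur}(A) applies to the estimate for $K_\varphi$ in Theorem \ref{A}(B). The two instances of case (i) were checked in Remark \ref{cases}.

In case (ii), assume $\varepsilon_n\le1$. We may take $h_\varepsilon=0$ and $\ell\le2\varepsilon_n$. Then $dV\simeq d\nu$ with absolute constants. Consequently the norm of $P_\Phi$ on $L^p_\Phi$ is at most a constant $C_n$ depending only on $n$, for all $1\le p\le\infty$. Since $b\ge e^{-4\ell/t}$, the norm of $X$ on $L^p_\Phi$ is at most $C_n^2(1-e^{-8\varepsilon_n/t})$. This is less than $1$ when $\varepsilon_n$ is small.
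\end{proof}

The next example shows that (M3) cannot be replaced by Euclidean doubling. For a related failure on domains of finite type, see Du \cite{Du}.

\begin{prop}\label{ex}
The weight $\varphi=|z|^2+|z_1^2z_2z_3|^2$ on $\mathbb C^3$ satisfies \textup{(M1)} and \textup{(M2)}, and its Monge--Amp\`ere measure is doubling. If $\Psi-\varphi$ is bounded and $p\ne2$, then $P_\Psi$ is unbounded on $L^p_\varphi$.
\end{prop}

\begin{proof}
Conditions (M1) and (M2) are clear. The density $\det\LL\varphi$ is a positive polynomial, so it defines a doubling measure.

Suppose that $P_\Psi$ is bounded on $L^p_\varphi$ for some $p\ne2$. By duality and interpolation, we may assume that $1<p<2$ and that $P_\Psi$ is also bounded on $L^{p'}_\varphi$. Write $\|\cdot\|_q$ for the norm of $L^q_\varphi$, and let $e_k=z_1z_3^k$.

Let $\Gamma_k(F)$ be the Taylor coefficient of $e_k$ in $P_\Psi F$. Averaging over the torus shows that $|\Gamma_k(F)|\,\|e_k\|_q\lesssim\|F\|_q$ for $q=p$ and $q=p'$. Interpolating and using $\Gamma_k(e_k)=1$, we obtain
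\begin{equation}\label{test}
\|e_k\|_p\|e_k\|_{p'}\lesssim\|e_k\|_2^2 .
\end{equation}
For $\lambda=|z_3|^2$, the integral over $(z_1,z_2)$ in $\|e_k\|_q^q$ contributes a constant multiple of
\[
J_q(\lambda)=\int_0^\infty\frac{s^{q/2}e^{-qs}}{1+\lambda s^2}\,ds .
\]
For large $\lambda$ we have $J_p\simeq\lambda^{-1/2-p/4}$, $J_2\simeq\lambda^{-1}\log\lambda$ and $J_{p'}\simeq\lambda^{-1}$. By Stirling's formula, $\|e_k\|_q\simeq m_kk^{1/(2q)}J_q(k)^{1/q}$, where $m_k=\max_{r>0}r^ke^{-r^2}$. Therefore
\[
\frac{\|e_k\|_p\|e_k\|_{p'}}{\|e_k\|_2^2}\simeq\frac{k^{1/(2p)-1/4}}{\log k}\longrightarrow\infty,
\]
which contradicts \eqref{test}.
\end{proof}

\section{\texorpdfstring{$L^p$ Estimates for the $\db$ Equation and Hankel Operators}{Lp Estimates for the d-bar Equation and Hankel Operators}}\label{dbar}

In this section we write $[\alpha]=|\alpha|_\Phi e^{-\Phi}$ and $\|\alpha\|_p=\|[\alpha]\|_{L^p(dV)}$, and we put
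\[
\alpha^\#(x)=\Big(\frac1{|B(x)|}\int_{B(x)}[\alpha]^2\,dV\Big)^{1/2}.
\]
Let $\mathcal K$ be the integral operator with kernel $k_1$. It is bounded on every $L^p(dV)$. We first solve the equation with control of the local means $u^\#$.

\begin{lem}\label{means}
If $\theta\in\mathcal E$ is a $\db$-closed $(0,1)$-form, then there is $u\in\mathcal E$ such that $\db u=\theta$ and $u^\#\lesssim\mathcal K\theta^\#$.
\end{lem}

\begin{proof}
Let $u$ be the component of degree $0$ of $S\theta$. In positive degrees we have $S=D\Box^{-1}$, and
\[
\eta_k\theta=\db\,\db^*\Box^{-1}(\eta_k\theta)+\db^*\Box^{-1}(\db\eta_k\wedge\theta).
\]
Here $\db^*\Box^{-1}(\eta_k\theta)$ is the component of degree $0$ of $S(\eta_k\theta)$, so it tends to $u$ in $\mathcal E$. The last term is a component of $S(\db\eta_k\wedge\theta)$, so it tends to $0$. Hence $\db u=\theta$.

For the estimate, write
\[
\theta(\zeta)=\int_{\CC}1_{B(y)}(\zeta)\,\frac{\theta(\zeta)}{|B(\zeta)|}\,dV(y).
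\]
Lemma \ref{agmon} gives $\|1_{B(x)}S1_{B(y)}\|\lesssim e^{-d(x,y)}$. Since $|B(\zeta)|\simeq|B(y)|$ for $\zeta\in B(y)$, Minkowski's inequality yields
\[
|B(x)|^{1/2}u^\#(x)\lesssim\int_{\CC}e^{-d(x,y)}|B(y)|^{-1/2}\theta^\#(y)\,dV(y).\qedhere
\]
\end{proof}

Local regularity comes from a heat semigroup. Let $\db^\dagger$ be the adjoint of $\db$ for the measure $e^{-2\Phi}d\nu$, and put $D'=\db+\db^\dagger$ and $\Box'=(D')^2$. Define
\[
E=e^{-\Box'},\qquad Y=\int_0^1\db^\dagger e^{-s\Box'}\,ds .
\]
We say that a form $\alpha$ has exponential growth if $\int_{B(0,R)}[\alpha]\,dV\le Ce^{CR}$ for all $R$. This holds if $\alpha\in\mathcal E$ or $\|\alpha\|_p<\infty$.

\begin{lem}\label{heat}
For $1\le p\le\infty$ we have $\|Y\alpha\|_p\lesssim\|\alpha\|_p$. Moreover,
\[
[E\alpha]+(E\alpha)^\#\lesssim\mathcal K[\alpha]\lesssim\mathcal K\alpha^\# .
\]
If $\theta$ is a $\db$-closed $(0,1)$-form, $u$ is a function, and $\theta$, $u$ and $\db u$ have exponential growth, then
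\begin{equation}\label{homotopy}
\theta=E\theta+\db Y\theta,\qquad u=Eu+Y\db u .
\end{equation}
\end{lem}

\begin{proof}
The operator $\Box'$ is the Kodaira Laplacian on $(0,q)$-forms valued in a line bundle whose curvature is twice the K\"ahler form. Its Weitzenb\"ock formula is $4\Box'=\nabla^*\nabla+\mathcal R$. In each degree, $\mathcal R$ is a constant plus a positive multiple of the Ricci tensor acting as a derivation. Hence $\mathcal R$ is bounded below, and semigroup domination \cite{HSU} gives $[e^{-s\Box'}\alpha]\le e^{Cs}e^{s\Delta}[\alpha]$. By Lemma \ref{comp}(D), for $0<s\le1$ the kernel of $e^{-s\Box'}$ with respect to $\nu$ has norm at most
\begin{equation}\label{gauss}
C\,\nu(B(x,\sqrt s))^{-1}e^{-d(x,y)^2/(Cs)} .
\end{equation}

The same bound holds for $\sqrt s\,D'e^{-s\Box'}$. To see this, note that finite propagation speed for $D'$ \cite{CGT} gives the $L^2$ estimate
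\[
\|1_U\sqrt s\,D'e^{-s\Box'/3}1_W\|\lesssim e^{-d(U,W)^2/(Cs)}
\]
for Borel sets $U$ and $W$. The kernel in question at $(x,y)$ is $\langle\sqrt s\,D'e^{-s\Box'/3}p_y,p_x\rangle$, where $p_x$ is the kernel of $e^{-s\Box'/3}$ with pole $x$. Split each of $p_x$ and $p_y$ into the part within distance $d(x,y)/3$ of its pole and the rest. The $L^2$ estimate controls the pairing of the two near parts, and \eqref{gauss} controls the other three pairings.

The Gaussian factor absorbs the exponential factors in Lemmas \ref{comp}(A) and \ref{slow}. Schur's test with respect to $dV$ therefore gives $\|\db^\dagger e^{-s\Box'}\alpha\|_p\lesssim s^{-1/2}\|\alpha\|_p$, which proves the bound for $Y$. For the same reason, the kernel of $E$ with respect to $dV$ is $\lesssim k_1$. Since $k_1$ changes by a bounded factor when either variable moves by distance at most $1$, the pointwise bounds follow.

Finally, for a smooth compactly supported form $\beta$,
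\[
\beta-E\beta=\int_0^1(\db\,\db^\dagger+\db^\dagger\db)e^{-s\Box'}\beta\,ds .
\]
The semigroup commutes with $\db$ and $\db^\dagger$, so every term has Gaussian decay. We pair this identity with $\theta$ or with $u$. The cutoff functions $\eta_k$ justify the integrations by parts, and we obtain \eqref{homotopy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By \eqref{homotopy}, the form $\theta_1=E\theta=\theta-\db Y\theta$ is $\db$-closed. Lemma \ref{heat} gives
\[
\|\theta_1\|_p+\|\theta_1^\#\|_{L^p}\lesssim\|\theta\|_p .
\]
The function $k_1(x,\cdot)$ is $\lesssim|B(x)|^{-1}$ and has bounded integral. H\"older's inequality thus gives $[\theta_1](x)\lesssim|B(x)|^{-1/p}\|\theta\|_p$, so $\theta_1\in\mathcal E$ by \eqref{inE}.

By Lemma \ref{means}, there is $u_1\in\mathcal E$ with $\db u_1=\theta_1$ and $\|u_1^\#\|_{L^p}\lesssim\|\theta\|_p$. Since $u_1=Eu_1+Y\theta_1$, Lemma \ref{heat} gives $\|u_1\|_p\lesssim\|\theta\|_p$. Therefore
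\[
u=(I-P_\Phi)(u_1+Y\theta)
\]
has the required properties. The difference of two such solutions lies in $F^p_\varphi$ and is annihilated by $P_\Phi$, so it vanishes by Theorem \ref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Write $a_j=a_j(f)$. By local doubling, the balls $B(x_j,2r)$ have bounded overlap. Normalizing the functions $(r/2-d(x_j,\cdot))_+$ gives a uniformly Lipschitz partition of unity $\{\chi_j\}$ with $\chi_j$ supported in $B_j$. By Montel's theorem, the infimum defining $a_j$ is attained at some $f_j$.

Let $g\in F^p_\varphi$, and put $F=g\sum_j\chi_jf_j$. Then
\[
fg-F=g\sum_j\chi_j(f-f_j),\qquad\db F=g\sum_j(f_j-f)\,\db\chi_j .
\]
By Lemma \ref{schur}(B) and H\"older's inequality,
\[
\|fg-F\|_q^q+\|\db F\|_q^q
\lesssim\sum_ja_j^q\Big(\int_{B(x_j,2r)}[g]^p\,dV\Big)^{q/p}
\lesssim\|\{a_j\}\|_{\ell^s}^q\|g\|_p^q .
\]
Let $u$ be the solution of $\db u=\db F$ given by Theorem \ref{C}. Then $H_fg=u+(I-P_\Phi)(fg-F)$, and the first assertion follows.

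Now assume \eqref{lower} and that $H_f$ is bounded. Put $g_j=|B_j|^{1-1/p}e^{-\Phi(x_j)}K_\Phi(\cdot,x_j)$. Theorem \ref{A}(B) gives $[g_j]\lesssim\mathcal K(|B_j|^{-1/p}1_{B_j})$. Hence, for every finitely supported sequence $\lambda$,
\[
\Big\|\sum_j\lambda_jg_j\Big\|_p\lesssim\|\lambda\|_{\ell^p}.
\]
By \eqref{lower}, $[g_j]\gtrsim|B_j|^{-1/p}$ on $B_j$. In particular $f-(H_fg_j)/g_j$ is holomorphic on $B_j$, and so
\[
\int_{B_j}[H_fg_j]^q\,dV\gtrsim a_j^q .
\]
Let $\epsilon_k$ be independent random signs. By Jensen's inequality, at every point and for every $j$, the expectation of $[\sum_k\epsilon_k\lambda_kH_fg_k]^q$ is at least $|\lambda_j|^q[H_fg_j]^q$. Integrating over $B_j$ and summing in $j$, we obtain
\[
\sum_j|\lambda_j|^qa_j^q\lesssim\mathbb E\,\Big\|H_f\Big(\sum_k\epsilon_k\lambda_kg_k\Big)\Big\|_q^q\lesssim\|H_f\|^q\|\lambda\|_{\ell^p}^q .
\]
The norm of the diagonal operator $\{a_j\}$ from $\ell^p$ to $\ell^q$ is $\|\{a_j\}\|_{\ell^s}$. This proves the reverse inequality.
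\end{proof}

\begin{thebibliography}{99}

\bibitem{As17}
S.~Asserda, Bergman kernel estimates and Toeplitz operators on holomorphic line bundles, arXiv:1707.01722.

\bibitem{BDS}
F.~Berger, G.~M.~Dall'Ara, and D.~N.~Son, Exponential decay of Bergman kernels on complete Hermitian manifolds with Ricci curvature bounded from below, arXiv:1804.07540.

\bibitem{Be19}
R.~J.~Berman, From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit, \emph{Math. Z.} \textbf{291} (2019), 365--394.

\bibitem{CGT}
J.~Cheeger, M.~Gromov, and M.~Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.} \textbf{17} (1982), 15--53.

\bibitem{CY}
S.-Y.~Cheng and S.-T.~Yau, On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation, \emph{Comm. Pure Appl. Math.} \textbf{33} (1980), 507--544.

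\bibitem{C91}
M.~Christ, On the $\db$ equation in weighted $L^2$ norms in $\mathbb C^1$, \emph{J. Geom. Anal.} \textbf{1} (1991), 193--230.

\bibitem{CT}
J.-M.~Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} \textbf{34} (1973), 251--270.

\bibitem{DA15}
G.~M.~Dall'Ara, Pointwise estimates of weighted Bergman kernels in several complex variables, \emph{Adv. Math.} \textbf{285} (2015), 1706--1740.

\bibitem{D98}
H.~Delin, Pointwise estimates for the weighted Bergman projection kernel in $\CC$, using a weighted $L^2$ estimate for the $\db$ equation, \emph{Ann. Inst. Fourier (Grenoble)} \textbf{48} (1998), 967--997.

\bibitem{Dem}
J.-P.~Demailly, \emph{Complex Analytic and Differential Geometry}, Institut Fourier, Grenoble, 2012.

\bibitem{Du}
Y.-H.~Du, Failure of bounded $\db$-solvability on pseudoconvex domains of finite type, arXiv:2611.03127.

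\bibitem{FGS}
X.~Fu, B.~Guo, and J.~Song, Geometric estimates for complex Monge--Amp\`ere equations, \emph{J. Reine Angew. Math.} \textbf{765} (2020), 69--99.

\bibitem{HSU}
H.~Hess, R.~Schrader, and D.~A.~Uhlenbrock, Domination of semigroups and generalization of Kato's inequality, \emph{Duke Math. J.} \textbf{44} (1977), 893--904.

\bibitem{HV23}
Z.~Hu and J.~A.~Virtanen, IDA and Hankel operators on Fock spaces, \emph{Anal. PDE} \textbf{16} (2023), 2041--2077.

\bibitem{LB}
C.~LeBrun, Complete Ricci-flat K\"ahler metrics on $\CC$ need not be flat, \emph{Proc. Sympos. Pure Math.} \textbf{52}, Part 2 (1991), 297--304.

\bibitem{LY}
P.~Li and S.-T.~Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} \textbf{156} (1986), 153--201.

\bibitem{L01}
N.~Lindholm, Sampling in weighted $L^p$ spaces of entire functions in $\CC$ and estimates of the Bergman kernel, \emph{J. Funct. Anal.} \textbf{182} (2001), 390--426.

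\bibitem{LWZ}
G.~Liu, X.~Wang, and Z.~Zeng, Bergman kernels and Hankel operators on weighted Fock spaces in several complex variables, arXiv:2609.26810.

\bibitem{Lu92}
D.~H.~Luecking, Characterizations of certain classes of Hankel operators on the Bergman spaces of the unit disk, \emph{J. Funct. Anal.} \textbf{110} (1992), 247--271.

\bibitem{MM15}
X.~Ma and G.~Marinescu, Exponential estimate for the asymptotics of Bergman kernels, \emph{Math. Ann.} \textbf{362} (2015), 1327--1347.

\bibitem{MMO}
N.~Marco, X.~Massaneda, and J.~Ortega-Cerd\`a, Interpolating and sampling sequences for entire functions, \emph{Geom. Funct. Anal.} \textbf{13} (2003), 862--914.

\bibitem{MO}
J.~Marzo and J.~Ortega-Cerd\`a, Pointwise estimates for the Bergman kernel of the weighted Fock space, \emph{J. Geom. Anal.} \textbf{19} (2009), 890--910.

\bibitem{MY}
N.~Mok and S.-T.~Yau, Completeness of the K\"ahler--Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions, \emph{Proc. Sympos. Pure Math.} \textbf{39}, Part 1 (1983), 41--59.

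\bibitem{Ph24}
T.~T.~Phung, $L^p$ estimates for the Bergman projection on generalized Fock spaces, \emph{J. Geom. Anal.} \textbf{34} (2024), Paper No.~171.

\bibitem{SC}
L.~Saloff-Coste, \emph{Aspects of Sobolev-Type Inequalities}, London Math. Soc. Lecture Note Ser., vol.~289, Cambridge University Press, 2002.

\bibitem{SV}
A.~Schuster and D.~Varolin, Toeplitz operators and Carleson measures on generalized Bargmann--Fock spaces, \emph{Integral Equations Operator Theory} \textbf{72} (2012), 363--392.

\bibitem{St93}
K.-T.~Sturm, On the $L^p$-spectrum of uniformly elliptic operators on Riemannian manifolds, \emph{J. Funct. Anal.} \textbf{118} (1993), 442--453.

\bibitem{W12}
Y.~Wang, On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations, \emph{Math. Res. Lett.} \textbf{19} (2012), 939--946.

\bibitem{Y78}
S.-T.~Yau, A general Schwarz lemma for K\"ahler manifolds, \emph{Amer. J. Math.} \textbf{100} (1978), 197--203.

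\end{thebibliography}
\end{document}
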